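\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}{\begin{trivlist}\item[]Proof: }{\qed\end{trivlist}}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liel}{{\mathfrak l}}
\newcommand{\liem}{{\mathfrak m}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BI}{\operatorname{BI}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Mred}{M_{\mathrm{red}}}

\begin{document}

\title[Localization for Singular Critical Sets]{Witten's Nonabelian Localization for Singular Critical Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a symplectic manifold with proper moment map.  With no regularity hypothesis, we show that Witten's integral localizes to a sum of explicit integrals, one for each stratum of each critical set of the square of the moment map.  In particular the contribution of the zero level is a sum of integrals over the strata of the singular symplectic quotient.  After a normalization, which is automatic for K\"ahler manifolds, each term is by itself a linear functional on equivariant cohomology that depends on no choices.  For singular quotients, formulas of this kind were known for circle actions.
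\end{abstract}
\maketitle

\section*{Introduction}

Witten \cite{Witten92} argued that certain integrals of equivariant forms over a Hamiltonian $G$-space $M$ are sums of contributions from the critical sets of $|\mu|^2$, where $\mu$ is the moment map.  His method was to insert a factor $\exp(tD\lambda)$, for a well chosen one-form $\lambda$, and let $t$ grow.  If $0$ is a regular value of $\mu$, the contribution of $\mu^{-1}(0)$ is the integral of a cohomology class over the reduced space $\Mred=\mu^{-1}(0)/G$.  Jeffrey and Kirwan \cite{JK95} proved this for compact $M$ by abelian localization, and Sawin \cite[Theorem 4.1]{Sawin} carried out Witten's own argument for all proper moment maps.  Sawin also raised the question of whether the contribution is still an integral over the reduced space when that space is singular, and of whether the higher critical sets behave in the same way.

Much has been learned about the singular case.  Paradan \cite{Paradan00} expanded the contribution of the zero level in terms of reduced spaces at nearby levels.  Jeffrey, Kiem, Kirwan and Woolf \cite[Section 9]{JKKW03} expanded it in terms of the fixed points of a maximal torus, and showed that half-integral powers of Witten's parameter $\epsilon$ occur.  Paradan, Woodward \cite{Woodward05}, and Harada and Karshon \cite{HK12} describe the contribution of any critical set by means of a neighborhood of it; Woodward obtains an integral over the quotient of the critical set when that set is nondegenerate.  Formulas on the singular quotient itself have been harder to come by.  Ramacher \cite{Ramacher} found the leading term for cotangent bundles.  For circle actions, Delarue and Ramacher \cite{DR21} found a complete expansion in integrals over the strata, and Delarue, Ioos and Ramacher \cite{DIR23} gave it a form in which each term is a symplectic invariant.  They leave general compact groups to future work.

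Here we treat every compact group and every critical set.  Each stratum $C$ of the critical set has a normal bundle, with fiber coordinates $(\nu,w,v)$, which carries a one-form
\[
\Lambda_C=\br{\nu,A}+g(Q(w)w,\nabla w)+g(\beta v,\nabla v).
\]
In this expression $\beta$ is the value of $\mu$ and $Q$ is the quadratic moment map of the stabilizer.  We prove (Theorem \ref{th:main}) that the large $t$ limit of Witten's integral is the sum over the strata of the integrals of $\exp(D\Lambda_C)$ against the restriction of the integrand to $C$.  We also prove that the connections can be chosen so that every term depends only on the Hamiltonian space and the cohomology class of the integrand.  For a closed equivariant form $\alpha$, the zero level contributes
\[
\sum_{S\subset \Mred}\ \int_S \kappa_S\bigl(\alpha\, e^{-\epsilon|\phi|^2/2}\bigr)\,e^{\omega_S}.
\]
The sum is over the strata of the reduced space, and $\kappa_S$ is given by Equation (\ref{eq:kappa}).  It is the Cartan map where the action is locally free, so for a regular value this is Sawin's formula.  Near $\mu^{-1}(0)$ we in fact find the limit of $\exp(tD\lambda)$ as a current, for any invariant metric.  We integrate over the sets $|\mu|^2\le r$, and have nothing to add to the growth conditions under which \cite{Sawin} lets $r\to\infty$.

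The proof rests on the observation that $\lambda$ vanishes to fourth order along each stratum of $\mu^{-1}(0)$, once $\nu$ is given weight four and $w$ weight one.  If we blow up the stratum and divide by the fourth power of the radius, we get a form of the same kind with smaller stabilizers, and two simple estimates pass through the resulting induction.  Blowing up isotropy strata one after another is an idea used in \cite{Kirwan85,MS99,Ramacher}.  Weighted blow-ups go back in differential geometry to Melrose, and are developed in \cite{LM20}.  Beasley and Witten \cite{BW05} evaluate Witten's integral on local models of this sort in gauge theory.  Our passage from a higher critical set to the zero level of a smaller space follows \cite{Paradan00,Woodward05}.

Section 1 defines a class of one-forms which is stable under blowing up, and shows that Witten's form belongs to it.  Section 2 finds the large $t$ limit for this class.  Section 3 normalizes $\lambda$ so that Stokes' theorem holds on each stratum separately.  Section 4 brings in the higher critical sets and proves the main theorem.

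\section{The Local Structure of the Localizing Form}

Let $G$ be a compact Lie group, and identify $\lieg$ with $\lieg^*$ by an invariant inner product.  On a $G$-manifold $Y$, write $V\xi$ for the vector field of $\xi\in\lieg$, write $\lieh_p$ for the stabilizer algebra of $p$, and put $\liem_p=\lieh_p^\perp$.  The equivariant derivative is $D=d+i\iota_{V\phi}$.  An invariant one-form $\lambda$ determines $\Phi\colon Y\to\lieg$ by $\br{\Phi,\xi}=\lambda(V\xi)$, so that $D\lambda=d\lambda+i\br{\Phi,\phi}$.  Both $\Phi(p)$ and the image of $d\Phi_p$ lie in $\liem_p$.  Put $Z=\Phi^{-1}(0)$ and $Z_k=\{p\in Z:\dim\lieh_p=k\}$.  The \emph{depth} of $\lambda$ is the largest $k$ with $Z_k\neq\emptyset$, or $-1$ if $Z$ is empty.

\subsection{Admissible Forms}
Suppose that
\begin{equation}\label{eq:rank}
d\Phi_p(T_pY)=\liem_p\qquad\text{for all }p\in Z.
\end{equation}
In a slice at $p$ the $\liem_p$-component of $\Phi$ is then a submersion, and the points of its zero set fixed by $\lieh_p$ belong to $Z$.  Thus each $Z_k$ is a submanifold (with components of varying dimension), and its tangent space at $p$ is $V\lieg+(\ker d\Phi_p)^{\lieh_p}$.  A \emph{stratum} $C$ is the preimage of a component of some $Z_k/G$.  Over $C$ we have vector bundles
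\[
\lieh,\qquad\liem,\qquad W=\ker d\Phi/TC,\qquad N_C=\liem\oplus W,
\]
and $\lieh$ fixes no nonzero vector of $W$.

A \emph{chart} $(\pi,\nu,w)$ is an equivariant identification of a neighborhood of $C$ with a neighborhood of the zero section of $N_C$, which is the identity on $C$ and for which $dw$ is the quotient map on $\ker d\Phi|_C$.  We allow charts over invariant open subsets of $C$.  A chart is a \emph{tube} if $\nu(y)$ is the projection of $\Phi(y)$ to $\liem_{\pi(y)}$.  By (\ref{eq:rank}), any equivariant retraction $\pi$ is part of a tube.  In particular, if an equivariant map $f$ is a submersion on $C$, there is a tube with $f\circ\pi=f$.

Define dilations of $N_C$ by $\delta_s(\nu,w)=(s^4\nu,sw)$, and let $\mathcal E$ be their generator.  Given a chart, let $B(s,y)=\delta_sy$.  This maps a neighborhood of $\{0\}\times N_C$ in $\RR\times N_C$ to $Y$.  We call $\lambda$ \emph{admissible} if (\ref{eq:rank}) holds and, for each stratum $C$,
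\begin{enumerate}
\item[(A1)] in a tube, $\widetilde\lambda=s^{-4}B^*\lambda$ extends smoothly across $s=0$;
\item[(A2)] the pullback $\lambda_C$ of $\widetilde\lambda$ to $\{0\}\times N_C$ is admissible on $N_C- C$, and $\pi$ maps each of its strata submersively to $C$.
\end{enumerate}
We call $\lambda_C$ the \emph{leading part} of $\lambda$.  Its map $\Phi_C$ has $\liem$-component $\nu$.  A zero of $\Phi_C$ off $C$ therefore has $w\ne0$ and a smaller stabilizer, so the definition is a recursion on depth.  Since $\widetilde\lambda=\lambda_s+s^{-1}\lambda_s(\mathcal E)\,ds$, where $\lambda_s=s^{-4}\delta_s^*\lambda$, we have
\begin{equation}\label{eq:homogeneous}
\delta_s^*\lambda_C=s^4\lambda_C,\qquad\lambda_C(\mathcal E)=0.
\end{equation}
Hence $\lambda_C$ is its own leading part along $C$, and is admissible on all of $N_C$.  We write $q_c$ for the pullback of $\lambda_C$ to the fiber $W_c$.

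\begin{lemma}\label{lm:charts}
Assume (\ref{eq:rank}).  Suppose that in some chart $(\pi_0,\nu_0,w_0)$ the form $s^{-4}B^*\lambda$ extends smoothly, with pullback $\lambda_0$ to $s=0$.  Then (A1) holds in every tube, and $\lambda_0=T_0^*\lambda_C$ for the diffeomorphism $T_0=(\pi_0,\pr_\liem\Phi_0,w_0)$.  In particular $\lambda_C$ does not depend on the tube.
\end{lemma}

\begin{pf}
Let $T$ be the transition from the chart to a tube.  By hypothesis $\Phi\circ B$ is divisible by $s^4$.  So $T_s=\delta_s^{-1}T\delta_s$ extends smoothly to $s=0$, with the stated value.  Now $\pr_\liem\Phi_0$ is a quartic in $w_0$ plus a linear function of $\nu_0$, which is invertible by (\ref{eq:rank}).  Thus $(s,y)\mapsto(s,T_sy)$ is a diffeomorphism near $s=0$, and it intertwines the two maps $B$.  If the chart is itself a tube, $T_0$ is the identity.
\end{pf}

\begin{lemma}\label{lm:operations}
Let $\lambda$ be admissible.  Then so are the following.
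\begin{enumerate}
\item[(a)] The form $h\lambda$, for an invariant function $h>0$.  Its leading part is the pullback of $\lambda_C$ by $(\nu,w)\mapsto(\nu,(h\circ\pi)^{1/4}w)$.
\item[(b)] The pullback of $\lambda$ to $\RR\times Y$.
\item[(c)] The pullback of $\lambda$ to a regular level set $f^{-1}(0)$ of an invariant function, if that set is transverse to the strata.  Its leading parts are the restrictions of those of $\lambda$.
\item[(d)] The form $\lambda+h(\lambda_1-\lambda)$, for any invariant function $h$.  Here $\lambda_1$ is admissible, has the same $\Phi$ as $\lambda$, and agrees with $\lambda$ on $\ker df$ for an equivariant map $f$ which is a submersion on every stratum.  All these forms have the same $q_c$.
\end{enumerate}
\end{lemma}

\begin{pf}
For (a), apply Lemma \ref{lm:charts} to $h\lambda$ in a tube of $\lambda$.  For (b) use product tubes, and for (c) and (d) use tubes with $f\circ\pi=f$.  In each case (\ref{eq:rank}) and (A1) are inherited.  The new leading part comes from the old ones by the same operation, with $f\circ\pi$ and $h\circ\pi$ in place of $f$ and $h$.  By (A2), $f\circ\pi$ again satisfies the hypothesis, so induction on depth shows that this leading part is admissible.  Its strata are respectively the products of the old ones with $\RR$, their parts over $C\cap f^{-1}(0)$, and the old ones themselves, so they submerse onto the base.  In (d) each $W_c$ lies in a fiber of $f$, which gives the last claim.
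\end{pf}

\begin{lemma}\label{lm:closure}
Let $Y_0=f^{-1}(0)$ be a regular level set of an invariant function.  If $\lambda$ is admissible on $Y- Y_0$ and its pullback to $Y_0$ is admissible, then $\lambda$ is admissible and its strata are transverse to $Y_0$.
\end{lemma}

\begin{pf}
At $p\in Z\cap Y_0$ the map $d\Phi_p$ already takes $T_pY_0$ onto $\liem_p$.  So (\ref{eq:rank}) holds, and $\ker d\Phi_p$ contains a vector with $df\neq0$.  The average of this vector over the stabilizer is tangent to the stratum $C$ through $p$, which proves transversality.  Near the orbit of $p$ take a tube with $f\circ\pi=f$.  Condition (A1) says that $B^*\lambda$ vanishes to fourth order along $s=0$.  This holds on the dense set $f\circ\pi\ne0$, and hence everywhere.  Now $\lambda_C$ and $f\circ\pi$ satisfy the hypotheses of the lemma on $N_C- C$.  By induction on depth $\lambda_C$ is admissible there, with strata transverse to $f\circ\pi=0$.  Their intersections with this hypersurface submerse onto $C\cap Y_0$, so they submerse onto $C$.
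\end{pf}

Suppose $N_C$ has positive rank.  Choose an invariant sphere bundle $\Sigma\subset N_C$ which meets each ray $\{\delta_sy:s>0\}$ once and transversely, and which agrees near $\nu=0$ with $\{|w|=1\}$ for an invariant metric on $W$.  Define $\rho\ge0$ on $N_C$ by $\rho(\delta_s\Sigma)=|s|$.  The \emph{blow-up} is a neighborhood $Y'$ of $\{0\}\times\Sigma$ in $\RR\times\Sigma$, together with the pullback $\lambda'$ of $\widetilde\lambda$.  We denote its first coordinate also by $\rho$.  Then $B$ identifies $\{\rho>0\}$ with a punctured tube, and
\begin{equation}\label{eq:blowup}
B^*\lambda=\rho^4\lambda'.
\end{equation}

\begin{corollary}\label{cr:blowup}
If $\lambda$ is admissible then so are $\widetilde\lambda$ and $\lambda'$.  Their strata are transverse to $s=0$ and $\rho=0$ respectively.  The depth of $\lambda'$ is less than $\dim\lieh$.
\end{corollary}

\begin{pf}
Lemma \ref{lm:operations} gives admissibility off these hypersurfaces and on them.  Apply Lemma \ref{lm:closure}.
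\end{pf}

\subsection{Witten's Form}
Let $(M,\omega,\mu)$ be a Hamiltonian $G$-space, with signs such that $\bar\omega=\omega+i\br{\mu,\phi}$ is $D$-closed.  The \emph{Witten form} of an invariant metric $g$ is
\[
\lambda=g(V\mu,\,\cdot\,).
\]
Here $\br{\Phi,\mu}=|V\mu|^2$, so the zeros of $\Phi$ are the zeros of $V\mu$, which are the critical points of $|\mu|^2$.  On $\mu^{-1}(0)$ we have $d\Phi=V^*V\,d\mu$, and $d\mu$ has image $\liem$.  So there (\ref{eq:rank}) holds and $\ker d\Phi=\ker d\mu$.

Let $C$ be a stratum in $\mu^{-1}(0)$, and split $g$-orthogonally
\[
TC=V\lieg\oplus U,\qquad \ker d\mu=TC\oplus W.
\]
As $\lieh$ acts trivially on $U$, the bundles $U$ and $W$ are $\omega$-orthogonal and symplectic.  Let $A$ be the $\liem$-valued one-form on $C$ which vanishes on $U$ and has $A(V\xi)=\xi$ for $\xi\in\liem$.  Define $Q\colon W\to\lieh$ by $\br{Q(w),\xi}=\frac12\omega(w,\xi w)$.

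Call an invariant connection on an equivariant vector bundle over $C$ \emph{adapted} if $V\xi$ is horizontal over $c$ for all $\xi\in\liem_c$.  Any invariant connection agrees along $U$ with a unique adapted one, and the latter preserves whatever invariant tensors the former does.

We need the normal form along a stratum, which is due to Sjamaar and Lerman \cite{SL91}; see also \cite[Section 3]{MS99}.

\begin{lemma}\label{lm:normal}
There is a chart $(\pi,\nu_0,w)$, whose $w$-directions along $C$ are the chosen subbundle $W\subset TM$, in which $\mu=\nu_0+Q(w)$.
\end{lemma}

\begin{pf}
Take an adapted symplectic connection $\nabla^0$ on $W$.  The closed form
\[
\pi^*(\omega|_C)+d\bigl(\br{\nu_0,A}+\tfrac12\omega(w,\nabla^0w)\bigr)
\]
on $N_C$ has moment map $\nu_0+Q(w)$.  Use $d\mu$ to identify $\liem$ with an invariant Lagrangian complement of $V\lieg$ in $(U\oplus W)^\omega$.  Then this form agrees with $\omega$ along $C$, and the equivariant Darboux--Weinstein theorem gives the chart.
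\end{pf}

Since $Q(w)w=0$ implies $Q(w)=0$, the only critical points near $\mu^{-1}(0)$ are those in it.  Parallel transport shows that $\mu^{-1}(0)$ is, near $C$, a locally trivial bundle of semialgebraic cones.  So the strata are locally finite, and those near $C$ submerse onto $C$.  The quotients $S=C/G$ are symplectic orbifolds, with forms $\omega_S$ induced by $\omega$.  They are the strata of $\Mred$ by infinitesimal orbit type.

\begin{proposition}\label{pr:witten}
The Witten form of any invariant metric is admissible near $\mu^{-1}(0)$.  Its leading parts are
\begin{equation}\label{eq:model}
\lambda_C=\br{\nu,A}+g(Q(w)w,\nabla w),
\end{equation}
where $\nabla$ is the adapted connection that agrees along $U$ with the projection to $W$ of the Levi-Civita connection $\nabla^g$.
\end{proposition}

\begin{pf}
Work in the chart of Lemma \ref{lm:normal}, with $\nabla^0$ on $W$ and an adapted connection on $\liem$.  The field $V\mu$ is the horizontal lift of $V\nu_0$ plus the vertical vector $([Q,\nu_0],Qw)$.  These three components have weights $4$, $6$ and $3$.  Forms from $C$ have weight $0$, while $\nabla^0w$ and $\nabla\nu_0$ have weights $1$ and $4$.  Since $W\perp TC$, we get
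\[
\lambda=\br{V^*V\nu_0,A}+g(Qw,\nabla^0w)+b(w,Qw)+(\text{weight}\ge5).
\]
Here $b$ is the one-form on $C$ given by $b_u(w,w')=\partial_w\,g(w',\tilde u)$, where $\tilde u$ is the horizontal lift of $u$ and $w,w'$ are constant along the fibers.  The terms of weight $4$ vanish on $\mathcal E$, because $g(Qw,w)=0$.  So Lemma \ref{lm:charts} gives (A1).

The change from $\nu_0$ to $\nu$ absorbs $V^*V$ and the part of $b$ along the orbits.  For $u\in U$ we have
\[
b_u(w,w')=g(\nabla^g_ww',u)+g(w',\nabla^g_uw-\nabla^0_uw).
\]
The first term is a symmetric $\lieh$-invariant bilinear form, so it vanishes on $(w,Qw)$.  This proves (\ref{eq:model}).

Near its zero section $N_C$ is a Hamiltonian space with moment map $\nu+Q(w)$.  The expression for $V\mu$ shows that (\ref{eq:model}) is its Witten form for the metric
\[
|A|^2+|\pr_U|^2+\bigl|\nabla\nu-[Q,A]\bigr|^2+g(\nabla w,\nabla w).
\]
By induction on depth, and by homogeneity, $\lambda_C$ is admissible on $N_C- C$.  We have already seen that its strata submerse onto $C$.
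\end{pf}

\section{The Large $t$ Limit}

\subsection{Uniform Estimates}
Let $\lambda$ be admissible on an oriented $G$-manifold $Y$, and orient each $N_C$ by a tube.  A \emph{test form} $\psi(\zeta)$ is a form on $Y$ depending on $\zeta\in\lieg$, which is jointly continuous, is supported in a fixed compact subset of $Y$, and has finite norm
\[
\|\psi\|=\sup\,(1+|\zeta|)^{\dim Y+2}\,|\psi(\zeta)|.
\]
No invariance is assumed.  We write $\pi^*\psi$ for the result of pulling $\psi$ back first to $C$ and then to $N_C$, and we put
\[
\Theta_C(\psi)=\int_{N_C}(\pi^*\psi)(\Phi_C)\,e^{d\lambda_C},\qquad\Theta=\sum_C\Theta_C.
\]

The induction requires parameters.  Let $f\colon Y\to\RR^e$ be invariant, where $e\ge0$.  Call $f$ \emph{regular} at $p$ if it is a submersion at $p$, and so is its restriction to the stratum through $p$ when $p\in Z$.  For a form $\sigma$, let $\int_{Y_x}\sigma$ denote the integral over $f^{-1}(x)$ of the top degree part of $\sigma$ divided by $df_1\cdots df_e$.  Thus $\int_Y\sigma=\int\bigl(\int_{Y_x}\sigma\bigr)dx$.  Let $\int_{Y_x}|\sigma|$ be the corresponding absolute integral.  We use the same notation on $N=\bigsqcup_CN_C$ with the map $f\circ\pi$, and write $\Theta_C(\psi;x)$ and $\Theta(\psi;x)$ for the resulting fiber integrals.

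\begin{theorem}\label{th:limit}
Suppose $f$ is regular on a compact set $\mathcal K$.  Then it is regular on a neighborhood $O$ of $\mathcal K$, and there is a constant $c$ such that the following hold for all $x$, all $t\geq0$, and all test forms supported in $O$.
\begin{enumerate}
\item[(i)] $\int_{Y_x}|\psi(t\Phi)\,e^{td\lambda}|\le c\|\psi\|$.
\item[(ii)] $\int_{Y_x}|\psi(t\Phi)\,\lambda\, e^{td\lambda}|\le c\|\psi\|(1+t)^{-9/8}$.
\item[(iii)] $\int_{N_x}|(\pi^*\psi)(\Phi_C)\,e^{d\lambda_C}|\le c\|\psi\|$.  For each $\varepsilon>0$ there is a compact subset of $N$, independent of $x$ and $\psi$, whose complement contributes at most $\varepsilon\|\psi\|$.  In particular any sum of the $\Theta_C(\psi;x)$ is continuous in $x$.
\item[(iv)] $\lim_{t\to\infty}\int_{Y_x}\psi(t\Phi)\,e^{td\lambda}=\Theta(\psi;x)$.
\end{enumerate}
\end{theorem}

\begin{pf}
We use induction on depth.  By a partition of unity we may take $\mathcal K$ to be a point $p$.  If $\Phi(p)\ne0$, both integrands in (i) and (ii) are $O(\|\psi\|(1+t)^{-2})$ near $p$, and all the claims follow.  So let $p$ lie in a stratum $C$.  If $N_C$ has rank zero, (A1) forces $\lambda=0$ near $p$ and the claims are trivial.

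Otherwise take a tube with $f\circ\pi=f$ and form the blow-up $Y'$.  By (A2) and Corollary \ref{cr:blowup}, the map $f'=(f\circ\pi,\rho)$ is regular on the compact set $\{0\}\times\Sigma_p$.  By induction the theorem holds for $\lambda'$ and $f'$ on a neighborhood $O'$ of that set.  Choose $O$ with $B^{-1}(O)\subset O'\cap\{|\rho|<1\}$.  Then $f$ is regular on $O$, and $\psi'=B^*\psi$ is a test form with $\|\psi'\|\le c\|\psi\|$.  (The constant $c$ may change from line to line.)  Put $\tau=t\rho^4$.  By (\ref{eq:blowup}),
\begin{equation}\label{eq:split}
B^*\bigl(\psi(t\Phi)e^{td\lambda}\bigr)=\psi'(\tau\Phi')\,e^{\tau d\lambda'}+4t\rho^3\,\psi'(\tau\Phi')\,d\rho\,\lambda'\,e^{\tau d\lambda'}.
\end{equation}
We integrate first over the fibers of $f'$, on which $\tau$ is constant, and then over $0<\rho<1$.

Apply (i) for $Y'$ to the first term and (ii) for $Y'$ to the second.  This bounds the integral in (i) by
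\[
c\|\psi\|\int_0^1\bigl(1+4t\rho^3(1+t\rho^4)^{-9/8}\bigr)\,d\rho\le 9c\|\psi\|.
\]
Multiplication by $B^*\lambda=\rho^4\lambda'$ kills the second term of (\ref{eq:split}).  So the integral in (ii) is at most
\[
c\|\psi\|\int_0^1\rho^4(1+t\rho^4)^{-9/8}\,d\rho\le c\|\psi\|(1+t)^{-9/8}\int_0^1\rho^{-1/2}\,d\rho.
\]
This proves (i) and (ii).

On $\rho>0$ the forms $B^*\lambda$ and $\lambda'$ differ by a positive factor.  By Lemma \ref{lm:operations}(a) their leading parts differ by orientation preserving bundle automorphisms.  Hence
\begin{equation}\label{eq:others}
\sum_{C'\neq C}\Theta_{C'}(\psi;x)=\int_0^1\Theta'(\psi';x,\rho)\,d\rho,
\end{equation}
and likewise for the absolute integrals.  Next define
\[
J_\tau(\rho)=\int_{Y'_{x,\rho}}\psi'(\tau\Phi')\,d\rho\,\lambda'\,e^{\tau d\lambda'}.
\]
This is continuous in $\rho$, and its absolute integral is at most $c\|\psi\|(1+\tau)^{-9/8}$.  Identify $N_C- C$ with $(0,\infty)\times\Sigma$ using the coordinate $\tau=\rho^4$.  Then $\lambda_C=\tau\,\lambda_C|_\Sigma$ by (\ref{eq:homogeneous}).  Also $\psi'\,d\rho=\pi^*\psi\,d\rho$ along $\rho=0$.  Therefore
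\begin{equation}\label{eq:deepest}
\Theta_C(\psi;x)=\int_0^\infty J_\tau(0)\,d\tau.
\end{equation}
The bound in (iii) follows.  The region $\rho<\rho_0$ contributes at most $c\rho_0\|\psi\|$ to (\ref{eq:others}), and the region $\tau>\tau_0$ contributes at most $c\tau_0^{-1/8}\|\psi\|$ to (\ref{eq:deepest}).  Together with (iii) for $Y'$, this gives the rest of (iii).

Finally let $t\to\infty$.  By (iv) for $Y'$ and dominated convergence, the integral of the first term of (\ref{eq:split}) tends to (\ref{eq:others}).  The integral of the second term is $\int_0^tJ_\tau\bigl((\tau/t)^{1/4}\bigr)\,d\tau$, which tends to (\ref{eq:deepest}) by dominated convergence.
\end{pf}

A \emph{Schwartz form} $\eta(\phi)$ is a smooth form with values in the Schwartz functions on $\lieg$.  Put $\widehat\eta(\zeta)=\int_\lieg\eta(\phi)e^{i\br{\zeta,\phi}}d\phi$.  Then $\int_\lieg\eta\, e^{tD\lambda}d\phi=\widehat\eta(t\Phi)e^{td\lambda}$, so Proposition \ref{pr:witten} and Theorem \ref{th:limit} give the limit of $e^{tD\lambda}$ as a current.

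\begin{corollary}\label{cr:current}
Let $\lambda$ be the Witten form of any invariant metric on any Hamiltonian space.  Let $\eta$ be a compactly supported Schwartz form, not necessarily closed or invariant, whose support meets the critical set of $|\mu|^2$ only in $\mu^{-1}(0)$.  Then
\[
\lim_{t\to\infty}\int_M\int_\lieg\eta\,e^{tD\lambda}\,d\phi=\sum_C\int_{N_C}\int_\lieg\pi^*\eta\;e^{D\lambda_C}\,d\phi,
\]
and the integrals over the $N_C$ converge absolutely.
\end{corollary}

\subsection{The Cartan Map of a Stratum}
For invariant $\eta$ each of these terms is an integral over a stratum $S=C/G$ of the reduced space.  Write (\ref{eq:model}) as $\br{\nu,A}+\lambda_W$.  Let $F$ be the $\liem$-component of $dA$, and let $H$ be the stabilizer of a generic point of $C$.  Define
\begin{equation}\label{eq:kappa}
\kappa_S(\eta)=\frac{1}{\vol(H)(2\pi)^{\dim H}}\left(\int_{W/C}\int_\lieh\eta(\xi+iF)\,e^{d\lambda_W+i\lambda_W(V\xi)}\,d\xi\right)\bigg|_{\ker A}.
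\end{equation}
Here $\eta$ is pulled back to $C$, the expression $\eta(\xi+iF)$ means the finite Taylor expansion in $F$, and $\int_{W/C}$ is integration over the fibers of $W$.  The result is invariant, and we view it as a form on $S$.  If $\lieh=0$ then $W=0$, the form $A$ is a connection with curvature $F$, and $\kappa_S$ is the Cartan map divided by $|H|$.  Put $K=\vol(G)(2\pi)^{\dim G}$.

\begin{proposition}\label{pr:kappa}
For an invariant Schwartz form $\eta$ of compact support, $\kappa_S(\eta)$ is integrable and
\[
\frac1K\,\Theta_C(\widehat\eta)=\int_S\kappa_S(\eta).
\]
Moreover $\kappa_S(\eta\, e^{k\bar\omega})=\kappa_S(\eta)\,e^{k\omega_S}$ for real $k$.
\end{proposition}

\begin{pf}
By Theorem \ref{th:limit}(iii) we may use Fubini's theorem on $N_C$.  Let $m=\dim\liem$.  The differentials of $\nu$ occur only in the term $\br{d\nu,A}$ of $d\lambda_C$.  So the top degree part of the integrand contains the factor $\br{d\nu,A}^m/m!$, and all other factors may be restricted to $\ker A$.  This factor is the volume form of $\liem\times G/H$, and by Lemma \ref{lm:normal} the remaining orientation is the symplectic one of $S$ and $W$.  Fourier inversion in $\liem$ gives, for $\zeta\in\lieh$,
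\[
\int_\liem\widehat\eta(\nu+\zeta)\,e^{\br{\nu,F}}\,d\nu=(2\pi)^m\int_\lieh\eta(\xi+iF)\,e^{i\br{\zeta,\xi}}\,d\xi.
\]
Integration over the orbits contributes $\vol(G)/\vol(H)$.  The last claim holds because $\mu=0$ on $C$.
\end{pf}

\section{Stokes' Theorem on Each Stratum}

The sum $\Theta$ vanishes on exact forms, being a limit of integrals over $M$.  A single stratum need not be compact, so $\Theta_C$ could have a boundary term.  In this section we choose $\lambda$ so that all such terms vanish.

\subsection{Unitary Forms}
Let $W$ be a real representation of a compact connected group with Lie algebra $\lieh\subset\lieg$, and suppose $W^\lieh=0$.  An invariant Hermitian structure $(g,J)$ has a symplectic form $g(J\cdot,\cdot)$, a quadratic moment map $Q$, and a Witten form $q=g(Q(w)w,dw)$.  We call such one-forms $q$ \emph{Hermitian}.

\begin{lemma}\label{lm:rigid}
A Hermitian form $q$ determines $(g,J)$.  A smooth family of Hermitian forms comes from a smooth family of Hermitian structures.
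\end{lemma}

\begin{pf}
Put $n=|Q|^2$.  Then $q=-\frac12dn\circ J$ and $q(Jw)=2n$.  The quartic $n$ does not vanish identically on any nonzero complex subrepresentation.

We first show that any $X\in\mathfrak{gl}(W)^\lieh$ with $\mathcal L_Xq=0$ is skew-Hermitian.  Such $X$ form a Lie algebra which contains $\mathfrak u(W)^\lieh$, and in particular $J$.  So it is enough to show that $X=0$ when $X$ is Hermitian or antilinear.  If $X$ is Hermitian then $Xn=0$.  Thus $n$ vanishes on every eigenspace with nonzero eigenvalue, and $X=0$.  If $X$ is antilinear, the equation $\mathcal L_Xq=0$ reads
\[
d(Xn)(Ju)+2\,dn(JXu)=0\qquad\text{for all }u.
\]
Taking $u=Jw$ gives $-4Xn+2Xn=0$.  So $Xn=0$, and then $n$ is constant along the image of $X$.  This image is a complex subrepresentation, so again $X=0$.

Now let the forms $q_j$ of structures $(g_j,J_j)$ converge to the form $q$ of $(g,J)$.  We claim that $J_j\to J$.  If the $J_j$ were unbounded, a limit $X\neq0$ of $J_j/|J_j|$ would have $\mathcal L_Xq=0$ and $X^2=0$, which is impossible for a skew-Hermitian map.  Any limit $J'$ of the $J_j$ is likewise skew-Hermitian, so it commutes with $J$.  It also satisfies $q(J'w)\ge0$.  On $\ker(J+J')$ this says $n\le0$, so that kernel is zero and $J'=J$.

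In particular $q$ determines $J$, and therefore $n$.  Two invariant Hermitian metrics for $J$ differ by a positive Hermitian automorphism.  If that automorphism preserves $n$, its eigenvalues are all $1$.  So $q$ determines $g$.

In a smooth family $J$ is continuous by the claim, so the unitary representations are locally isomorphic.  The family therefore lies locally in one orbit of $GL(W)^\lieh$.  A smooth map with values in an orbit of a Lie group lifts locally to a smooth map into the group, and this gives the last statement.
\end{pf}

Call an admissible form $\lambda$ Hermitian if every $q_c$ is.  Each bundle $W$ then has a canonical smooth invariant Hermitian structure.  Let $\nabla$ be an adapted unitary connection on it.  Listing the terms of weight $4$ and using (\ref{eq:homogeneous}), we find
\[
\lambda_C=\br{\nu,A}+g(Q(w)w,\nabla w)+P(w).
\]
Here $A$ is an $\liem$-valued one-form on $C$, and $P$ is a one-form on $C$ with coefficients quartic in $w$.  Since $\pr_\liem\Phi_C=\nu$, we have $A(V\xi)=\xi$ for $\xi\in\liem$, and $P$ vanishes along the orbits.  Changing $\nabla$ changes $P$ by an arbitrary invariant section of a fixed subbundle.  We choose $\nabla$ so that $P$ is orthogonal to that subbundle, and call this $P$ the \emph{defect}.  We say $\lambda$ is \emph{unitary at} $c$ if the defect vanishes at $c$, and \emph{unitary} if this holds at all $c\in Z$.

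Being unitary at $c$ is unaffected by multiplying $\lambda$ by a positive invariant function, by Lemma \ref{lm:operations}(a).  Among forms with the same $Z$ and the same $\ker d\Phi$ along $Z$, it depends only on the Taylor series of $\lambda$ at $c$.  Indeed we may use the same $\pi$ and $w$ for all of them, and that series then determines those of $\nu$, of $\lambda_C$ and of the Hermitian structure.

Suppose $g=\omega(\cdot,J\cdot)$ for an invariant compatible almost complex structure $J$ on $M$.  Then $U\oplus W=(V\lieg+JV\lieg)^\perp$, so $W$ is $J$-invariant and the Witten form is Hermitian.  If $g$ is K\"ahler, the connection in Proposition \ref{pr:witten} is unitary, and so the Witten form is unitary.

\begin{lemma}\label{lm:model}
Let $\lambda_0=\br{\nu,A}+g(Q(w)w,\nabla w)$ on $N_C$, with $\nabla$ adapted and unitary.
\begin{enumerate}
\item[(a)] The form $\lambda_0$ is admissible and unitary on all of $N_C$.
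\item[(b)] Suppose $W\ne0$.  For every form $\sigma$ on $C$ and every $t$, the pullback of $\pi^*\sigma\,e^{td\lambda_0}$ to $\{|w|=1\}$ has no component of top degree.
\end{enumerate}
\end{lemma}

\begin{pf}
Both claims are local and may be checked on a finite cover.  So let $N_C=G\times_{H}(\Delta\times\liem\times W_0)$, where $H$ is connected and acts trivially on the ball $\Delta$, and $W_0$ is a unitary representation.  Then $\nabla=d+\Gamma$, where $\Gamma$ is a one-form on $G\times\Delta$ with values in the Lie algebra of $\widehat H=H\times \mathrm U(W_0)^H$.  Its first component is the $\lieh$-part of the Maurer--Cartan form.

For an $\widehat H$-invariant one-form $\theta$ on an $\widehat H$-manifold $Y_1$, put $\theta^\Gamma=\theta+\theta(V\Gamma)$, and consider $\br{\nu,A}+\theta^\Gamma$ on $G\times_H(\Delta\times\liem\times Y_1)$.  Over the identity of $G$ its map $\Phi$ is $\nu$ plus the $\lieh$-valued map of $\theta$.  Suppose $\theta$ is admissible for $H$.  Then an $\widehat H$-equivariant tube for a stratum $C_1$ of $\theta$ induces a tube for the new form, whose leading part is $\br{\nu,A}+(\theta_{C_1})^\Gamma$.  By induction on depth the new form is admissible.

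We obtain $\lambda_0$ by taking for $\theta$ the Witten form $q$ of the K\"ahler manifold $W_0$.  Its leading parts have the shape (\ref{eq:model}), with $\widehat H$-invariant data $A_1,\nabla_1$ and with $\nabla_1$ unitary.  So the leading parts of $\lambda_0$ are
\[
\br{\nu+\nu_1,A+A_1^\Gamma}+g\bigl(Q_1(w_1)w_1,(\nabla_1w_1)^\Gamma\bigr).
\]
The connection here is adapted, and it is unitary because $\widehat H$ acts unitarily.  This proves (a).

If $R$ is the curvature of $\nabla$, then $d\lambda_0$ is the sum of $d\br{\nu,A}$, of $q(Rw)$, and of $dq$ with $\nabla w$ substituted for $dw$.  Each term has even degree in $\nabla w$.  The spheres $|w|=1$ have odd dimension, which proves (b).
\end{pf}

\subsection{Normalizing the Localizing Form}
For the rest of this section let $M$ be a Hamiltonian space with $\mu^{-1}(0)$ compact.  We consider forms defined near $\mu^{-1}(0)\times\RR^e$ in $Y=M\times\RR^e$.  Such a form is \emph{standard} if it is admissible and Hermitian, $Z=\mu^{-1}(0)\times\RR^e$, and $\ker d\Phi=\ker d\mu$ along $Z$.  Two standard forms on $Y$ are \emph{concordant} if some standard form on $Y\times\RR$ agrees with their pullbacks near the two ends.

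The Witten forms of compatible metrics are standard.  They are also concordant to each other.  To see this, join two such metrics by a path $g_x$ of compatible metrics, take the Witten form of $g_x+dx^2+dy^2$ on $M\times\RR^2$, and restrict it to $y=0$.  A form on $M$ is \emph{normalized} if it is standard, unitary, and concordant to these Witten forms.  Its leading parts have the shape (\ref{eq:model}), and a concordance preserves the orientations of the $N_C$.  So Equation (\ref{eq:kappa}) and Proposition \ref{pr:kappa} apply to it.

\begin{lemma}\label{lm:conic}
Each stratum of a standard form has a tube in which $Z$ is a $\delta_s$-invariant cone.  In this tube the zero set of the map $\widetilde\Phi$ of $\widetilde\lambda$ is $\RR\times Z$, and along it $\ker d\widetilde\Phi=\RR\oplus\ker d\mu$.
\end{lemma}

\begin{pf}
Take $\pi$ and $w$ from Lemma \ref{lm:normal}, and put $\nu=\pr_\liem\Phi$.  The transition from $(\pi,\nu_0,w)$ to this tube is the identity on $Z$, and its derivative is the identity on $\ker d\mu|_Z$.  So in the tube $Z$ and $\ker d\mu|_Z$ are the zero set of $\nu+Q(w)$ and the kernel of its derivative, where $Q$ is defined by $\omega$.  Both are dilation invariant, and we use this to extend them to $N_C$.  This gives the claims for $s\neq0$.  By Corollary \ref{cr:blowup}, the zeros of $\widetilde\Phi$ at $s=0$ are exactly the limits of zeros with $s\ne0$.  The claim about the kernel at $s=0$ follows from continuity and (\ref{eq:rank}).
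\end{pf}

\begin{proposition}\label{pr:normalize}
Let $\lambda$ be standard on $Y$, and unitary near a closed invariant set $Z_*\subset Z$ whose complement in $Z$ is relatively compact.  Then $\lambda$ is concordant to a standard unitary form which equals $\lambda$ near $Z_*$.  Consequently normalized forms exist, and any two are joined by a unitary concordance.
\end{proposition}

\begin{pf}
By descending induction on $k$, suppose $\lambda$ is unitary on an invariant open set $O$ containing $Z_*$ and every $Z_j$ with $j>k$.  Let $C$ be one of the finitely many strata in $Z_k$.  Then $C_0=C- O$ is compact and contains the support of the defect $P$.  Work in the tube of Lemma \ref{lm:conic}.

By Lemma \ref{lm:model}(a), $\lambda_C-P$ is admissible and unitary.  By Lemma \ref{lm:operations}(d) with $f=\pi$, the form $\lambda_C-hP$ is admissible and Hermitian for any invariant function $h$.  In particular $\lambda_C$ is Hermitian.  It follows that $\widetilde\lambda$ is Hermitian, since its forms $q_c$ are isomorphic to those of $\lambda$ where $s\ne0$ and to those of $\lambda_C$ where $s=0$.

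Choose an invariant function $a\colon C\to[0,1]$ which has compact support in $C- Z_*$ and equals $1$ near $C_0$.  Choose a nonincreasing function $b(\rho)$ which has small support and equals $1$ near $0$.  Arrange that $1-a$ and $1-b$ vanish to infinite order wherever they vanish.  Put $s(y)=1-a(\pi y)\,b(\rho(y))$, and let $\lambda_1$ be the pullback of $\widetilde\lambda$ by $y\mapsto(s(y),y)$.  This form equals $\lambda$ outside a compact part of the tube, and we extend it by $\lambda$.  By Lemma \ref{lm:conic} the graph of $s$ is transverse to the strata of $\widetilde\lambda$.  So $\lambda_1$ is standard, by that lemma and Lemma \ref{lm:operations}(c).

Next put $\lambda_2=\lambda_1-h(\rho)P$, where $h$ equals $1$ near $0$ and is supported in the interior of $\{b=1\}$.  Near the support of $hP$ we have $\lambda_1=\lambda_C$, so $\lambda_2$ is standard too.  Multiplying first $a$ and then $h$ by a step function of an extra variable gives concordances from $\lambda$ to $\lambda_1$ and from $\lambda_1$ to $\lambda_2$.  Nothing has changed near $Z_*$ or near the $Z_j$ with $j>k$.

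We check that $\lambda_2$ is unitary near $C$.  Near $C_0$ it equals $\lambda_C-P$.  Near a point of $C\cap O$ it equals $\lambda_1$, and there both $\lambda$ and $\lambda_C$ are unitary.  Where $s(y)>0$, the form $\lambda_1$ is a positive multiple of the pullback of $\lambda$ by $y\mapsto\delta_{s(y)}y$.  This map is a local diffeomorphism because $\mathcal Es\ge0$.  Where $s(y)=0$, the form $\lambda_1$ has the same Taylor series as $\lambda_C$.  In both cases $\lambda_1$ is unitary at the zeros of its map $\Phi$.  This completes the induction.

For the last sentence, apply the result first with $e=0$ and $Z_*$ empty.  Then apply it with $e=1$ to a concordance between two normalized forms, taking for $Z_*$ the two ends.
\end{pf}

\subsection{The Vanishing of the Boundary Terms}

\begin{proposition}\label{pr:stokes}
Let $\lambda$ be standard and unitary on $Y$.  Let $\psi_0$ and $\psi_1$ be test forms such that
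\[
\Theta(\chi\psi_1+d\chi\,\psi_0)=0
\]
for all smooth invariant functions $\chi$.  Then $\Theta_C(\chi\psi_1+d\chi\,\psi_0)=0$ for all such $\chi$ and every stratum $C$.
\end{proposition}

\begin{pf}
We may assume that $\chi$ has compact support.  We use induction on the largest $k$ for which this support meets $Z_k$; if it misses $Z$ there is nothing to prove.  By a partition of unity, let $\chi$ be supported in the tube of Lemma \ref{lm:conic} around a stratum $C\subset Z_k$.  It is enough to treat the strata $C'\ne C$, since the claim for $C$ then follows by subtraction.  Such strata meet the tube only if $W\neq0$.  Form the blow-up using the canonical Hermitian metric on $W$.

Let $\gamma_r=\gamma(\rho/r)$, where $\gamma$ vanishes near $0$ and equals $1$ on $[1,\infty)$.  The inductive hypothesis, applied to $\gamma_r\chi$, gives
\[
\Theta_{C'}\bigl(\gamma_r(\chi\psi_1+d\chi\,\psi_0)\bigr)=-\Theta_{C'}(d\gamma_r\,\chi\psi_0)=-\int_0^r\frac{d\gamma_r}{d\rho}\,m(\rho)\,d\rho.
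\]
Here $m(\rho)$ is the part of $\Theta'\bigl(d\rho\,B^*(\chi\psi_0);\rho\bigr)$ that comes from those strata of $Y'$ which lie over $C'$ for $\rho>0$.  By Theorem \ref{th:limit}(iii), $m$ is continuous, and the left side tends to $\Theta_{C'}(\chi\psi_1+d\chi\,\psi_0)$ as $r\to0$.  So we must show that $m(0)=0$.

For any continuous function $h$ on $Y'$, Theorem \ref{th:limit}(iv) gives
\[
\Theta'\bigl(h\,d\rho\,B^*(\chi\psi_0);0\bigr)=\lim_{t\to\infty}\int_\Sigma h\;\pi^*(\chi\psi_0)(t\Phi_C)\,e^{td\lambda_C}.
\]
Near $\nu=0$ the integrand vanishes by Lemma \ref{lm:model}(b).  Elsewhere $\Phi_C$ is bounded away from zero, and the integrand tends to zero uniformly.  So the limit is zero.  As a function of $h$, the left side is a finite measure, and $m(0)$ is its value on a union of strata.  Hence $m(0)=0$.
\end{pf}

\section{Localization at Arbitrary Critical Sets}

Now let $M$ be a Hamiltonian space with proper moment map, and let $\lambda$ be the Witten form of an invariant metric $g$.  Let $M_r=\{|\mu|^2\le r\}$, where $r>0$ is a regular value of $|\mu|^2$.  The values of $\mu$ at the critical points in $M_r$ form finitely many adjoint orbits \cite[Corollary 1.1]{Sawin}.  Let $\mathcal B_r$ be a set of representatives.

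Fix $\beta\in\mathcal B_r$, with centralizer $L$.  The zero set $M^\beta$ of $V\beta$ is a Hamiltonian $L$-space with moment map $\mu-\beta$, and its zero level $Z^\beta$ is compact.  The critical set belonging to $\beta$ is $G\cdot Z^\beta$.  The preimage under $\mu$ of a small ball about $\beta$ in $\liel$ is a submanifold $\mathcal R$, and $G\times_L\mathcal R$ is a neighborhood of this critical set.  Let $E$ be the normal bundle of $M^\beta$ in $\mathcal R$, near $Z^\beta$.  We may thus identify $M$ with $G\times_LE$ near the critical set.  The element $\beta$ acts invertibly on $E$.  Give $E$ an invariant metric $g$ and an invariant connection $\nabla$, and put $\lambda_E=g(\beta v,\nabla v)$ for $v\in E$.

Let $\lambda^\beta$ be either a Witten form or a normalized form on $M^\beta$.  For a stratum $C\subset Z^\beta$, with quotient $S=C/L$, consider the form
\[
\Lambda_C=\lambda_C^\beta+\lambda_E=\br{\nu,A}+g(Q(w)w,\nabla w)+g(\beta v,\nabla v)
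\]
on $N_C\oplus E$.  Extend it to a $G$-invariant form on $G\times_L(N_C\oplus E)$ by requiring it to vanish on $V\liel^\perp$ along $N_C\oplus E$.  For an invariant Schwartz form $\eta$ on $M$, define
\begin{equation}\label{eq:IS}
I_S(\eta)=\frac1K\int_{G\times_L(N_C\oplus E)}\int_\lieg\pi^*\eta\;e^{D\Lambda_C}\,d\phi.
\end{equation}
Here $\pi$ is the projection to $G\cdot C$, so only the pullback of $\eta$ to $G\cdot C$ enters.  We integrate first over $\phi$, next over $G/L$ and the fibers of $E$, and last over $N_C$.

\begin{theorem}\label{th:main}
Let $G$ be a compact Lie group and $M$ a Hamiltonian $G$-space with proper moment map.
\begin{enumerate}
\item[(a)] Each of the successive integrals in (\ref{eq:IS}) converges absolutely.  For every closed invariant Schwartz form $\eta$,
\[
\lim_{t\to\infty}\frac1K\int_{M_r}\int_\lieg\eta\,e^{tD\lambda}\,d\phi=\sum_{\beta\in\mathcal B_r}\ \sum_{S\subset Z^\beta/L}I_S(\eta).
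\]
The sum is finite, and $I_S(\eta)=\int_S\kappa_S(\eta)$ when $\beta=0$.
\item[(b)] The forms $\lambda^\beta$ can always be taken to be normalized.  If $M$ is K\"ahler, the Witten forms of the induced metrics are normalized.  With normalized forms, each $I_S$ vanishes on exact forms, and its value on a closed form is independent of $\lambda^\beta$ and of the metric and connection on $E$.
\end{enumerate}
\end{theorem}

\begin{pf}
We begin by reducing to the zero level of $M^\beta$.  Let $\Lambda$ be the extension of $\lambda^\beta+\lambda_E$ to $G\times_LE$, defined as above.  Along $E$ its map $\Phi$ is $\Phi^\beta+\Phi_E$, and
\[
d\Lambda=d\lambda^\beta+d\lambda_E+\br{\Phi^\beta+\Phi_E,\Omega},
\]
where $\Omega$ is the curvature of $G\to G/L$.  Let $\eta$ be a compactly supported invariant Schwartz form on $G\times_LE$, and let $\eta_t$ be its pullback by $v\mapsto v/\sqrt t$.  This substitution turns $t\lambda_E$ into $\lambda_E$.  So
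\begin{equation}\label{eq:reduce}
\int_{G\times_LE}\int_\lieg\eta\,e^{tD\Lambda}\,d\phi=\int_{M^\beta}(\Psi_t\eta)(t\Phi^\beta)\,e^{td\lambda^\beta},
\end{equation}
where
\[
(\Psi_t\eta)(\zeta)=\vol(G/L)\int_{E/M^\beta}\Bigl[\widehat{\eta_t}(\zeta+\Phi_E)\,e^{d\lambda_E+\br{\zeta+\Phi_E,\Omega}}\Bigr].
\]
The bracket denotes the coefficient of the volume form of $\liel^\perp$.

As $\Phi^\beta\perp\beta$, we need this formula only for $\zeta\perp\beta$.  We extend $\Psi_t\eta$ to all $\zeta\in\liel$ by a Gaussian factor in the direction of $\beta$.  Now $\br{\Phi_E,\beta}=|\beta v|^2$ and $\Phi_E=O(|v|^2)$.  So for $\zeta\perp\beta$ we have $|\zeta+\Phi_E|\ge c(|\zeta|+|v|^2)$ with $c>0$.  The integrand therefore decreases rapidly in $(\zeta,v)$, uniformly for $t\geq1$.  Hence $\Psi_t\eta$ converges in norm to a test form $\Psi\eta$, given by the same formula with $\eta$ pulled back from the zero section.  Parts (i) and (iv) of Theorem \ref{th:limit}, for the group $L$, now give
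\begin{equation}\label{eq:higher}
\lim_{t\to\infty}\int_{G\times_LE}\int_\lieg\eta\,e^{tD\Lambda}\,d\phi=\sum_C\Theta_C(\Psi\eta).
\end{equation}
The computation that gave (\ref{eq:reduce}), with $N_C$ in place of $M^\beta$, shows that $\Theta_C(\Psi\eta)=K\,I_S(\eta)$.  Absolute convergence over $N_C$ is part (iii) of that theorem.

Next we compare $\lambda$ with $\Lambda$.  Let $\eta$ be closed on $M$, and let $\chi$ be an invariant cutoff which equals $1$ near $G\cdot Z^\beta$ and has small support.  Away from the critical sets the integrand in (a) decreases rapidly in $t$.  So it is enough to find the limit of $\int\!\!\int\chi\eta\, e^{tD\lambda}$.  For a path $\lambda_x$ of invariant one-forms, Stokes' theorem gives
\[
\frac d{dx}\int_M\int_\lieg\chi\eta\,e^{tD\lambda_x}\,d\phi=-t\int_M\int_\lieg d\chi\,\dot\lambda_x\,\eta\,e^{tD\lambda_x}\,d\phi.
\]
This decreases rapidly in $t$ if no $\Phi_x$ vanishes on the support of $d\chi$.  It therefore suffices to join $\lambda$ to $\Lambda$ by a path which creates no new zeros near the critical set.

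Suppose first that $\lambda^\beta$ is the Witten form of the metric induced from $M$, and use the straight line.  On $M^\beta$ the $\liel$-component of $\Phi_x$ is constant along the path, and it vanishes only on $Z^\beta$.  For $\xi\in\liel$ the function $g(V\xi,V\beta)$ vanishes on $M^\beta$ and is invariant under the flow of $\beta$, so it is $O(|\xi||v|^2)$.  Hence
\[
\lambda(V\beta)=|V\beta|^2+g(V(\mu-\beta),V\beta)
\]
is positive at points of $\mathcal R$ near $Z^\beta$ with $v\neq0$.  So is $\Lambda(V\beta)=|\beta v|^2$.  Thus the straight line creates no new zeros.

Any other permitted $\lambda^\beta$ is reached from this one by a path of metrics, followed if necessary by a concordance.  Along the way $\Phi^\beta+\Phi_E$ vanishes only where $v=0$ and $\Phi^\beta=0$, that is, on $Z^\beta$.  With (\ref{eq:higher}) and Proposition \ref{pr:kappa}, this proves (a).

The existence claims in (b) were proved in Section 3; note that $M^\beta$ is K\"ahler if $M$ is.  For the rest, observe that (\ref{eq:higher}) holds, with the same proof, for a standard unitary form on $Y=M^\beta\times\RR^e$ and any invariant metric and connection on $E\times\RR^e$.  Its left side vanishes on compactly supported exact forms.  For an $L$-invariant function $\chi$ on $Y$ we have
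\[
\Psi(D(\chi\eta))=\chi\,\Psi(D\eta)+d\chi\,\Psi\eta.
\]
So Proposition \ref{pr:stokes} applies, and for every stratum
\begin{equation}\label{eq:each}
\Theta_C\bigl(\chi\,\Psi(D\eta)+d\chi\,\Psi\eta\bigr)=0.
\end{equation}
Take $e=0$ and $\chi=1$, and cut $\eta$ off away from the critical set.  This gives $I_S(D\eta)=0$.

Finally take two sets of choices.  Join the normalized forms by a unitary concordance, using Proposition \ref{pr:normalize}, and interpolate between the data on $E$.  Let $\eta$ be the pullback of a closed form on $M$, and let $\chi$ be a compactly supported function of $x\in\RR$.  Cut $\eta$ off away from the part of the critical set lying over the support of $\chi$.  Then (\ref{eq:each}) becomes
\[
\int_\RR\chi'(x)\,\Theta_{C\times\RR}(dx\,\Psi\eta;x)\,dx=0.
\]
The second factor is continuous by Theorem \ref{th:limit}(iii), so it is constant.  Its values at the two ends are the two values of $K\,I_S(\eta)$.
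\end{pf}

For a closed equivariant form $\alpha$, polynomial in $\phi$, the Basic Integral of \cite{Sawin} is
\[
\BI(\alpha,r,t)=\frac1K\int_{M_r}\int_\lieg\eta_\epsilon\,e^{tD\lambda}\,d\phi,\qquad\text{where }\eta_\epsilon=\alpha\,e^{\bar\omega-\epsilon|\phi|^2/2}.
\]

\begin{corollary}\label{cr:basic}
Let $\mu$ be proper.  Whether or not $0$ is a regular value, there is an $n$ such that for $0<\epsilon\le1$
\begin{align*}
\BI(\alpha,r,0)={}&\sum_{S\subset\Mred}\int_S\kappa_S\bigl(\alpha\,e^{-\epsilon|\phi|^2/2}\bigr)\,e^{\omega_S}\\
&+\sum_{0\neq\beta\in\mathcal B_r}\ \sum_{S\subset Z^\beta/L}I_S(\eta_\epsilon)+O\bigl(\epsilon^{-n}e^{-r/2\epsilon}\bigr),
\end{align*}
and each term of the second sum is $O(\epsilon^{-n}e^{-|\beta|^2/2\epsilon})$.  If $\alpha$ has degree $d$, the term of $S\subset\Mred$ equals
\[
\sum_{j=0}^{\dim S/2}\epsilon^{(\dim M-2\dim G-d-2j)/4}\int_S\kappa_S\bigl(\alpha\,e^{-|\phi|^2/2}\bigr)\,\frac{\omega_S^j}{j!}.
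\]
Similarly, for any closed invariant Schwartz form $\eta$, as $k\to\infty$,
\[
\frac1K\int_{M_r}\int_\lieg\eta\,e^{k\bar\omega}\,d\phi=\sum_{S\subset\Mred}\int_S\kappa_S(\eta)\,e^{k\omega_S}+O(k^{-\infty}).
\]
\end{corollary}

\begin{pf}
By Stokes' theorem the $t$-derivative of $\BI(\alpha,r,t)$ is $K^{-1}\int_{\partial M_r}\int_\lieg\lambda\,\eta_\epsilon\,e^{tD\lambda}d\phi$.  The $\phi$ integral is a polynomial in $t$ and $\epsilon^{-1/2}$ times $\exp(-|\mu+t\Phi|^2/2\epsilon)$.  On $\partial M_r$ we have $\br{\mu,\Phi}>0$, so $|\mu+t\Phi|^2\ge r+ct^2$ with $c>0$.  Integrating over $t$ and applying Theorem \ref{th:main} and Proposition \ref{pr:kappa} gives the first formula.

In $I_S(\eta_\epsilon)$ we may replace $\mu$ by $\beta$.  The transform $\widehat{\eta_\epsilon}(\zeta)$ is then a polynomial times $\exp(-|\beta+\zeta|^2/2\epsilon)$, and it is evaluated only where $\br{\zeta,\beta}\ge0$.  So the norm of the resulting test form is $O(\epsilon^{-n}e^{-|\beta|^2/2\epsilon})$, and Theorem \ref{th:limit}(iii) gives the bound.

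For the dependence on $\epsilon$, substitute $\phi/\sqrt\epsilon$ for $\phi$ in (\ref{eq:IS}) and pull back by $\delta_s$ with $s^4=\sqrt\epsilon$.  This multiplies $d\lambda_C$ by $\sqrt\epsilon$ and leaves $\br{\Phi_C,\phi}$ unchanged.  A term of $\alpha\,\omega^j$ of polynomial degree $l$ has form degree $d+2j-2l$.  It therefore acquires $\epsilon$ to the power
\[
-\tfrac12\dim G-\tfrac12l+\tfrac14(\dim M-d-2j+2l),
\]
which is the stated exponent.

For the last formula we may shrink $r$ below every positive critical value, at a cost of $O(k^{-\infty})$.  Then repeat the first argument, using $|k\mu+t\Phi|\ge c(k+t)$ on $\partial M_r$.
\end{pf}

We close with an example showing that the lower strata cannot be omitted.  Let $G=\RR/2\pi{\mathbb Z}$ have an isolated fixed point in $\mu^{-1}(0)$ with weights $(1,-1)$.  In polar coordinates $Q=(r_1^2-r_2^2)/2$ and $\lambda_C=a\,d\theta_1-b\,d\theta_2$, where $a=Qr_1^2$ and $b=Qr_2^2$.  Also $\Phi_C=a+b$.  On the level $\Phi_C=\zeta$ the coordinate $b$ runs over an interval of length $|\zeta|/2$.  So for $\alpha=1$ the point contributes
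\[
-\int_\RR\frac{|\zeta|}2\,\sqrt{2\pi/\epsilon}\;e^{-\zeta^2/2\epsilon}\,d\zeta=-\sqrt{2\pi\epsilon}.
\]
The diagonal rotation of a product of two unit spheres has two such points, and the open stratum of its reduced space has area $4\pi$.  Corollary \ref{cr:basic} gives $4\pi-2\sqrt{2\pi\epsilon}$ for the contribution of the zero level.  This agrees with the value computed directly from the Duistermaat--Heckman density $(2\pi)^2(2-|\zeta|)$.

\end{document}
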